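\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\case}[1]{\smallskip\noindent\textsc{#1}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\U}{\mathbin{\mathtt{U}}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\fo}{\mathsf{f}}
\newcommand{\un}{\mathsf{u}}
\newcommand{\wk}{\mathsf{w}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\its}{\mathrm{it}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
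\newcommand{\B}{\mathcal{B}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\sep}{\sslash}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\calci}{\mathsf{LNS^{\infty}_{LTL}}}
\newcommand{\calcc}{\mathsf{LNS^{cyc}_{LTL}}}

\title{From Arbitrary Non-Wellfounded Proofs to Cyclic Proofs for LTL:\\
Syntactic Cut-Elimination and Tight Size Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyon and Zenger showed that a non-wellfounded linear nested sequent proof for
linear temporal logic ($\ltl$) can be turned into a cyclic proof, provided that
it is cut-free and has the saturation recurrence property. We remove both
hypotheses and determine how large the resulting cyclic proof has to be. First,
we give a syntactic cut-elimination procedure for their non-wellfounded calculus,
which confirms their conjecture. It allows infinitely many cuts of unbounded
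complexity, and it converges under every fair strategy. Second, we show that rule
permutations turn every cut-free proof of a sequent with $N$ symbols into a cyclic
proof of size $2^{2^{O(N)}}$. Both results carry over to a Gentzen calculus with
focus. Third, we show that the bound is optimal: there are sequents that have
cyclic proofs with $O(r)$ inferences, four of them cuts, while all their cut-free
cyclic proofs have at least $2^{2^{r-1}-1}$ leaves.
\end{abstract}

\section{Introduction}

Logics with inductively defined operators admit a natural proof theory in which
derivations may be infinite, as long as each infinite branch makes progress. Such
\emph{non-wellfounded proofs} are convenient to manipulate. Their finite
counterparts, \emph{cyclic proofs}, are the objects that can be stored and
checked. One would therefore like to perform proof transformations on the former
and then return to the latter. The most important such transformation is
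cut-elimination, and it raises two difficulties: the progress condition must
survive infinitely many reductions, and the limit of these reductions need not
repeat itself.

For \emph{linear nested sequents} (LNSs)~\cite{Lel15}, even the notion of
repetition needs care, since sequents grow along a branch. Lyon and
Zenger~\cite{LZ26} introduced a non-wellfounded calculus $\calci$ and a cyclic
calculus $\calcc$ for $\ltl$ in this formalism and established a syntactic
correspondence between them. In one direction, every cyclic proof unravels into a
non-wellfounded one. The other direction, \emph{cycle recognition}, is proved for
cut-free proofs with the \emph{saturation recurrence property} (SRP). Proofs of
this kind are supplied by a completeness argument, which uses Borel determinacy,
and no bound on their size is given. Lyon and Zenger conjecture that $\calci$
admits syntactic cut-elimination, and they ask whether such a result could be
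transferred to Gentzen calculi.

This paper extends their correspondence to all proofs, with or without cuts. Our
first contribution is a proof of the conjecture. We give cut reductions based on
rule inversion and show that every fair way of applying them converges
(Theorem~\ref{thm:conv}). With a suitable strategy, the limit is an
$\calci$-proof (Theorem~\ref{thm:cutelim}). The input need not be regular, and
neither the number nor the complexity of its cut formulae is restricted. What
makes this work is that a formula in an LNS has an absolute position. Hence a cut
on an until-formula can be moved one component to the right without touching its
context, and progress can be expressed without reference to the order of
inferences.

Our second contribution is cycle recognition without the SRP. We permute the
inferences of an arbitrary cut-free proof into a normal form in which the first
repetition on each branch is a correct cycle. This gives our main result
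(Theorem~\ref{thm:main}): \emph{every non-wellfounded or cyclic proof, with cuts
and weakenings, of an LNS with $N$ symbols can be transformed into an
$\calcc$-proof of size $2^{2^{O(N)}}$}. We obtain the same for a Gentzen calculus
(Theorem~\ref{thm:gentzen}).

Our third contribution is a matching lower bound (Theorem~\ref{thm:lower}). It
holds for both formalisms, even when weakening is allowed. The hard sequents have
cyclic LNS proofs with cut whose number of inferences is linear. Thus no
cut-elimination procedure for these cyclic proofs can avoid a doubly exponential
increase in size.

\smallskip\noindent
\textbf{Cut-Elimination and Related Systems.} That cut is \emph{admissible} in
$\calci$ is a routine consequence of soundness and completeness. The open problem
was to eliminate it by transforming proofs. This is known for until-free $\ltl$
with an $\omega$-rule~\cite{BM04}, but it is listed as open in~\cite{LZ26} for the
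non-wellfounded and cyclic calculi of~\cite{BL08,KS16,Alo20}. Even the syntactic
admissibility of weakening is delicate in that setting~\cite{KS16}.

Infinitary cut reduction goes back to Mints~\cite{Min78}. For non-wellfounded
proofs it was developed by Fortier and Santocanale~\cite{FS13}, by Baelde, Doumane
and Saurin~\cite{BDS16}, and by Savateev and Shamkanov~\cite{SS21}; see
also~\cite{ALM,CL26}. From~\cite{FS13,BDS16} we take the idea of reducing a whole
block of cuts at once. From~\cite{BDS16} we also take fairness, and the use of a
truth assignment to prove that a syntactic reduction converges. Bauer and
Saurin~\cite{BS25} eliminate cuts from non-wellfounded proofs of the modal
$\mu$-calculus by way of linear logic, with non-wellfounded output. The closest
results with cyclic output are those of Afshari and Kloibhofer~\cite{AK24,AK25}.
They treat modal logic with an eventually operator and the alternation-free
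$\mu$-calculus, and unlike us they work on cyclic proofs throughout. For the
latter logic they report a bound of Ackermannian growth, and they note that their
theorem does not apply directly to $\ltl$. Lyon~\cite{Lyo26} has recently extended
cycle recognition to nested sequents for Grzegorczyk logics, for proofs produced
by proof-search. The focus mechanism originates with Lange and
Stirling~\cite{LS01}, and we choose the focus in round-robin fashion as in the
completeness proof of~\cite{LZ26}. We know of no earlier tight bound on the size
of cut-free cyclic proofs for $\ltl$.

\smallskip\noindent
\textbf{Outline of Paper.} Section~\ref{sec:prelim} fixes the logic.
Section~\ref{sec:lns} recalls the calculi and introduces the representation of
proofs on which we operate. Section~\ref{sec:ce} proves cut-elimination.
Section~\ref{sec:corr} proves the main theorem and its Gentzen version, and
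Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:concl} lists some
remaining questions.

\section{Logical Preliminaries: Linear Temporal Logic}\label{sec:prelim}

Formulae are given by $A,B ::= p \mid \bot \mid A\to B \mid \X A \mid A\U B$,
where $p$ ranges over atoms. Atoms and $\bot$ are \emph{atomic}, and all other
formulae are \emph{complex}. We use the abbreviations
\[
\neg A := A\to\bot,\quad \top:=\neg\bot,\quad A\lor B:=\neg A\to B,\quad
A\land B:=\neg(A\to\neg B),\quad \F A:=\top\U A .
\]
A \emph{state sequence} is a sequence $\sigma_0,\sigma_1,\dots$ of sets of atoms.
An atom holds at $i$ iff it belongs to $\sigma_i$, and $\bot$ and $\to$ are read
classically. The formula $\X A$ holds at $i$ iff $A$ holds at $i+1$. The formula
$A\U B$ holds at $i$ iff $B$ holds at some $j\ge i$ and $A$ holds at all $l$ with
$i\le l<j$. In size bounds, an atom counts as one symbol.

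\section{Linear Nested Sequents}\label{sec:lns}

We present the rules of~\cite{LZ26} in a compact notation. An \emph{LNS} is an
expression $\G=\Gamma_0\vdash\Delta_0\sep\cdots\sep\Gamma_m\vdash\Delta_m$, where
the $\Gamma_i$ and $\Delta_i$ are finite sets of \emph{entries}. An entry is
either a formula $A$ or a formula \emph{in focus} $A^{\fo}$. At most one entry of
$\G$ is in focus, and it must be an until-formula in some $\Gamma_i$. If there is
such an entry, $\G$ is \emph{focused}. The \emph{length} of $\G$ is
$\size{\G}:=m+1$. Component $m$ is the \emph{end component}, and the others are
\emph{interior}. A state sequence \emph{falsifies} $\G$ if, for each $i\le m$, all
of $\Gamma_i$ and none of $\Delta_i$ holds at $i$. If none does, $\G$ is
\emph{valid}.

An \emph{item} is an expression $s_iA$ with $s\in\{\sL,\sR\}$ and
$i\in\mathbb{N}$. We let $\its(\G)$ consist of the items $\sL_iA$ for $A$ in
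$\Gamma_i$ and $\sR_iA$ for $A$ in $\Delta_i$, ignoring the focus. A \emph{clash}
is a set $\{\sL_ip,\sR_ip\}$ or $\{\sL_i\bot\}$, and $\G$ is \emph{initial} if
$\its(\G)$ includes a clash. Each complex item $x$ has one or two
\emph{alternatives}:
\[
\begin{array}{l|l|l}
x & \alt_1(x) & \alt_2(x)\\ \hline
\sL_i(A\to B) & \{\sL_iB\} & \{\sR_iA\}\\
\sR_i(A\to B) & \{\sL_iA,\ \sR_iB\} & \\
s_i\X A & \{s_{i+1}A\} & \\
\sL_i(A\U B) & \{\sL_iB\} & \{\sL_iA,\ \sL_{i+1}(A\U B)\}\\
\sR_i(A\U B) & \{\sR_iA,\ \sR_iB\} & \{\sR_iB,\ \sR_{i+1}(A\U B)\}
\end{array}
\]
Choosing the second alternative of $\sL_i(A\U B)$ is called \emph{deferring} this
item. Read bottom-up, the rules are as follows.
\begin{itemize}
\item The \emph{logical rule} for a complex entry with item $x$ has one premise
for each alternative. The $k$-th premise adds $\alt_k(x)$, creating a new end
component if necessary. The principal entry is removed (a \emph{succinct}
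instance) or kept. The added entries are not in focus, with one exception. If the
principal entry $\sL_i(A\U B)$ is in focus, then it is removed, and
$\sL_{i+1}(A\U B)$ is in focus in the second premise. Passing to that premise is a
\emph{progress step}.
\item The rule $\fo$ puts an until-formula in an antecedent of an unfocused LNS in
focus, possibly keeping an unfocused copy. The rule $\un$ takes the focused
formula out of focus.
\end{itemize}
To these rules of~\cite{LZ26} we add two more.
\begin{itemize}
\item The rule $\cut$, on a formula $A$ in a component $i$, has two premises. They
add the unfocused entries $\sL_iA$ and $\sR_iA$, respectively.
\item The weakening rule $\wk$ deletes entries, but no components.
\end{itemize}

\subsection{Non-Wellfounded and Cyclic Proofs}

A \emph{derivation} is a possibly infinite tree built from these rules. A path is
\emph{focused} if all its LNSs are. An LNS is \emph{saturated} if it is not
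initial and its interior components contain no complex formula. A derivation has
the \emph{SRP} if every infinite branch contains infinitely many saturated LNSs.

\begin{definition}\label{def:proofs}
A \emph{non-wellfounded proof} is a derivation whose leaves are initial and in
which every infinite branch has a focused suffix with infinitely many progress
steps. A \emph{cyclic proof} is a finite derivation in which each leaf is initial
or is a \emph{bud} $b$, equipped with a \emph{companion} $c(b)$ strictly below it,
such that:
\begin{enumerate}
\item[(1)] $b$ and $c(b)$ are saturated, have the same end component, and
$\size{c(b)}<\size{b}$;
\item[(2)] the path from $c(b)$ to $b$ is focused and contains a progress step;
\item[(3)] no cut in the subtree rooted at $c(b)$ is made in a component
$i<\size{c(b)}-1$.
\end{enumerate}
An \emph{$\calci$-proof} (\emph{$\calcc$-proof}) is a non-wellfounded (cyclic)
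proof without $\cut$ and $\wk$.
\end{definition}

Condition (3) keeps cuts from reopening the finished components of a companion. It
is vacuous in the absence of cuts, so the last two notions are exactly those
of~\cite{LZ26}.

\begin{theorem}[Lyon and Zenger~{\cite[Sections 4--6]{LZ26}}]\label{thm:LZ}
An LNS has an $\calci$-proof iff it is valid. Every $\calci$-proof with the SRP
can be transformed into an $\calcc$-proof, and every $\calcc$-proof into an
$\calci$-proof with the SRP.
\end{theorem}

Of this theorem we use only the soundness of $\calci$, and only for the lower
bound.

\subsection{Skeletons}

To transform a proof, we record which inferences it makes and which formulae stem
from cuts, and we forget the rest. For this purpose every complex item is given a
\emph{colour}, white or black, which is inherited by the complex items in its
alternatives. Atomic items have no colour. We write $s_iA^\bullet$ for the black
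item if $A$ is complex, and for $s_iA$ if $A$ is atomic. The complex items of
$\its(\G)$ are white.

\begin{definition}\label{def:skel}
A \emph{skeleton} is a possibly infinite tree with three kinds of nodes. An
\emph{axiom} is a leaf labelled by a clash. A \emph{logical node} is labelled by a
complex item and has one child for each alternative. A \emph{cut} is labelled by a
pair $(i,A)$ and has an $\sL$-child and an $\sR$-child.

Given a finite set $S$ of items, each node receives a \emph{context}. The root has
context $S$. Passing to the $k$-th child of a logical node $x$ adds $\alt_k(x)$,
and passing to the $s$-child of a cut $(i,A)$ adds $s_iA^\bullet$. The skeleton is
a \emph{skeleton proof of $S$} if:
\begin{enumerate}
\item[(S1)] the label of each logical node belongs to its context, and the label
of each axiom is included in its context;
\item[(S2)] for each infinite branch there are an until-formula $C$ and a colour
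such that the branch defers $\sL_iC$, in that colour, for all but finitely many
$i$.
\end{enumerate}
\end{definition}

A skeleton proof of $S$ is also a skeleton proof of every finite superset of $S$.
The subtree at a node is a skeleton proof of the context of that node, and it may
be replaced by any other. Note that (S2) says nothing about the order in which the
items are deferred.

For a complex item $x$, the \emph{inversion} $\pi[x{:}k]$ is obtained from $\pi$
by replacing every node labelled $x$ with its $k$-th child, discarding the other
subtree if there is one.

\begin{lemma}[Inversion]\label{lem:inv}
If $\pi$ is a skeleton proof of $S$, then $\pi[x{:}k]$ is a skeleton proof of
$(S\setminus\{x\})\cup\alt_k(x)$ with no node labelled $x$.
\end{lemma}
\begin{proof}
By (S2), no branch ends in an infinite run of nodes labelled $x$, so $\pi[x{:}k]$
is well defined. Whatever a deleted node contributed to a context is now present
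at the root. Hence the new context of a surviving node includes the old one,
except possibly for $x$, which is no longer needed. This gives (S1). An infinite
branch of $\pi[x{:}k]$ comes from one of $\pi$ and defers the same items, except
possibly $x$. This gives (S2).
\end{proof}

\begin{lemma}\label{lem:embed}
Let $\G$ label a node of a non-wellfounded or cyclic proof. Then the proof
translates into a skeleton proof of $\its(\G)$, which is cut-free if the given
proof is.
\end{lemma}
\begin{proof}
\case{Non-wellfounded proofs.} Colour the entries of the subtree at $\G$ from the
bottom up. Entries of $\G$ are white and cut formulae are black. An entry produced
by a logical rule or by $\fo$ or $\un$ takes the colour of the entry it comes
from, unless it is already present, in which case it keeps its colour. Now omit
the inferences $\fo$, $\un$ and $\wk$, and label the others by their principal
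item, cut or clash. Every infinite branch contains infinitely many logical
inferences, so we obtain a skeleton. By induction, each entry belongs, with its
colour, to the context of the corresponding node. This gives (S1). On a focused
path the entry in focus keeps its formula and colour. It moves one component to
the right at each progress step and otherwise stays in place. This gives (S2).

\case{Cyclic proofs.} We first unravel, using a variant of the shifting
in~\cite{LZ26}. Consider the tree of all walks that start at $\G$, move upwards,
and jump from each bud $b$ to $c(b)$. A walk carries an offset $d$, which is
initially $0$ and increases by $\size{b}-\size{c(b)}$ at a jump from $b$. We
translate this tree as above, adding $d$ to all positions.

Let $\K$ be the target of the most recent jump and put $m:=\size{\K}-1$; before
the first jump put $m:=0$. We maintain the invariant that all entries in
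components $\ge m$, shifted by $d$, are coloured and belong to the context. By
saturation of $\K$ and condition (3), the components $<m$ of an LNS above $\K$
contain no complex formula and no clash. So only entries covered by the invariant
are used, which gives (S1). Lengths do not decrease upwards, so at the next bud
the end component is covered. The companion has the same end component, and the
new offset sends it to the same position. Hence the invariant survives the jump.
The entry in focus lies in this component, so it too keeps its position and
colour.

For (S2) it remains to see that an infinite walk is eventually focused and has
infinitely many progress steps. From some point on it uses only edges that it uses
infinitely often. Between two uses of such an edge, it leaves the subtree above
the edge by a jump from some bud $b$. The edge then lies between $c(b)$ and $b$,
so both its ends are focused. Moreover, some bud $b$ is visited infinitely often.
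Jumps go downwards and so cannot enter a subtree from outside. Therefore, between
two visits to $b$, the walk uses every edge between $c(b)$ and $b$, including a
progress step.
\end{proof}

\section{Cut-Elimination for Non-Wellfounded Proofs}\label{sec:ce}

In this section we fix a skeleton proof $\pi$ of a set $S_0$ without black items.
We reduce the cuts that are nearest to the root and permute inferences on white
items below them. The inferences permuted downwards form a growing cut-free
derivation. We first define the reductions and then show that this derivation is a
proof.

\subsection{Reductions}

The \emph{block} of a skeleton proof is the set of cuts that have only cuts below
them. A \emph{head} is a node that is not a cut and has only cuts below it. By
(S2) and K\H{o}nig's lemma, the block is finite and every branch contains a head.
We write $\cut_{i,A}(\lambda,\rho)$ for a cut with $\sL$-subtree $\lambda$ and
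$\sR$-subtree $\rho$.

A \emph{configuration} is a pair $(S,\delta)$, where $S$ has no black items and
$\delta$ is a skeleton proof of $S$. It is \emph{closed} if $S$ includes a clash.
There are four kinds of \emph{steps}. The first three rewrite a cut in the block
of $\delta$ and leave $S$ unchanged.
\begin{itemize}
\item[(red)] A cut $(i,A)$ whose context contains $s_iA^\bullet$ is replaced by
its $s$-subtree.
\item[(bot)] A cut $(i,\bot)$ is replaced by its $\sR$-subtree.
\item[(key)] For complex $D$, put $\lambda_k:=\lambda[\sL_iD^\bullet{:}k]$ and
$\rho_k:=\rho[\sR_iD^\bullet{:}k]$. Then $\cut_{i,D}(\lambda,\rho)$ is replaced by
\[
\begin{array}{ll}
\cut_{i,B}\bigl(\lambda_1,\ \cut_{i,A}(\rho_1,\lambda_2)\bigr)
 & \text{if } D=A\to B,\\[2pt]
\cut_{i+1,A}(\lambda_1,\rho_1) & \text{if } D=\X A,\\[2pt]
\cut_{i,B}\bigl(\lambda_1,\ \cut_{i,A}(\cut_{i+1,D}(\lambda_2,\rho_2),\ \rho_1)\bigr)
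 & \text{if } D=A\U B.
\end{array}
\]
\item[(com)] For a complex item $x\in S$, the configuration is replaced by the
configurations $(S\cup\alt_k(x),\ \delta[x{:}k])$, one for each alternative. We
say that the step \emph{treats} $x$.
\end{itemize}
Each step yields configurations. For (red) this is clear, and for (bot) it holds
because (S1) never requires $\sR_i\bot$. For (key), the new cuts below $\lambda_k$
supply $\alt_k(\sL_iD^\bullet)$, and those below $\rho_k$ supply
$\alt_k(\sR_iD^\bullet)$, so Lemma~\ref{lem:inv} applies. The same lemma covers
(com), which is the usual commutation of an inference below the cuts.

No step creates axioms or logical nodes. Each such node of a later configuration
is thus a \emph{copy} of a node of $\pi$, its \emph{origin}. If one such node lies
strictly below another, then the same holds for their origins.

\begin{definition}
A \emph{reduction tree} is a tree of configurations with root $(S_0,\pi)$ in which
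the closed configurations are the leaves, the children of any other node are the
results of one step, and no item is treated twice on a branch. It is \emph{fair}
if there is no infinite branch on which one node of $\pi$ is the origin of a head
in all but finitely many configurations. Its \emph{limit} is obtained by turning
each (com) step into a logical node and each leaf into an axiom, and omitting all
other steps.
\end{definition}

\begin{lemma}\label{lem:fair}
There is a fair reduction tree.
\end{lemma}
\begin{proof}
Enumerate the nodes of $\pi$ breadth-first. We proceed in \emph{rounds}, stopping
whenever a configuration is closed. A round begins by applying (red) and (bot) for
as long as possible. This terminates, because each application shrinks the block.

Afterwards no head is an axiom. Indeed, its clash would not be included in $S$, so
the clash would be completed by a cut in the block. If the clash is
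$\{\sL_i\bot\}$, then (bot) applies to this cut. Otherwise the other member of the
clash is in the context of the cut, and (red) applies.

Let $v$ be the first node in the enumeration that is the origin of a head, and let
$x$ be its label. No earlier node has a copy, and every copy of $v$ is a head. We
finish the round by removing all copies of $v$.

\case{Case $x$ is white.} Cuts supply no white items, so $x\in S$. The item $x$
has not been treated, since it still labels a node. Apply (com) to $x$.

\case{Case $x=s_iD^\bullet$.} Every copy of $v$ lies in the $s$-subtree of a cut
$(i,D)$ in the block. Since (red) does not apply, no such cut lies above another.
Apply (key) to each of them. The inversions delete every copy of $v$.

\smallskip
After $n$ rounds, none of the first $n$ nodes of $\pi$ has a copy. Hence the tree
is fair.
\end{proof}

\subsection{Convergence}

To follow an infinite sequence of reductions, we orient every cut in advance and
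watch the single branch that this orientation selects. The orientation is a truth
definition, in the spirit of~\cite{BDS16}. It is applied only to cut formulae, and
it plays no part in the procedure itself.

\begin{theorem}\label{thm:conv}
The limit of every fair reduction tree is a cut-free skeleton proof of $S_0$.
\end{theorem}
\begin{proof}
Let $(S_n,\delta_n)_{n\in\mathbb{N}}$ be an infinite branch of the reduction tree.
It suffices to show:
\begin{quote}
$(\ast)$ for some until-formula $C$, the (com) steps of this branch defer the
white item $\sL_iC$ for all but finitely many $i$.
\end{quote}
For then every infinite branch has infinitely many (com) steps, so the limit is a
skeleton, and it satisfies (S2). Condition (S1) holds by the definition of (com)
and of closed configurations.

Suppose that $(\ast)$ fails. The set $S_\infty:=\bigcup_nS_n$ includes no clash.
Define $o(i,A)\in\{\sL,\sR\}$ by recursion on $A$:
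\begin{itemize}
\item $o(i,\bot)=\sR$, and $o(i,p)=\sL$ iff $\sL_ip\in S_\infty$;
\item $o(i,A\to B)=\sL$ iff $o(i,B)=\sL$ or $o(i,A)=\sR$;
\item $o(i,\X A)=o(i+1,A)$;
\item $o(i,A\U B)=\sL$ iff there is $j\ge i$ with $o(j,B)=\sL$ and $o(l,A)=\sL$
for all $i\le l<j$.
\end{itemize}
Follow $o$ through the new cuts in the (key) reduct for $(i,D)$. This leads to
some $\lambda_k$ if $o(i,D)=\sL$, and to some $\rho_k$ if $o(i,D)=\sR$. For $\to$
and $\X$ this is immediate. For $D=A\U B$, if $o(i,B)=\sL$, we reach $\lambda_1$
and $o(i,D)=\sL$. If $o(i,B)=o(i,A)=\sR$, we reach $\rho_1$ and $o(i,D)=\sR$. In
the remaining case $o(i,D)=o(i+1,D)$, and we reach $\lambda_2$ or $\rho_2$
accordingly.

We now choose an alternative $\tau(x)$ for every complex item $x$. If
$x=s_iD^\bullet$ with $s=o(i,D)$, let $\tau(x)$ be the index $k$ just found. If
$x$ is white and is treated on our branch, let $\tau(x)$ be the alternative that
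the branch takes. In all other cases let $\tau(x):=1$. The \emph{guided branch} of
a skeleton follows $o$ at cuts and $\tau$ at logical nodes. Let $t_n$ be the
sequence of origins of the nodes, other than cuts, on the guided branch of
$\delta_n$.

\smallskip\noindent
\emph{Claim 1. The sequence $t_0$ is finite.} Otherwise, by (S2), there are
$C=A\U B$ and a colour such that $\tau(\sL_iC)=2$ in that colour for almost all
$i$. If the colour is white, this is $(\ast)$. If it is black, then $o(i,C)=\sL$
and $o(i,B)=\sR$ for almost all $i$, which contradicts the definition of $o(i,C)$.

\smallskip\noindent
\emph{Claim 2. Each $t_{n+1}$ is a subsequence of $t_n$.} The guided branch of an
inversion $\delta[x{:}\tau(x)]$ is that of $\delta$ with the nodes labelled $x$
deleted. This settles (com). A step that rewrites a cut off the guided branch does
not change the sequence, so consider a cut on the guided branch. For (key), the
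guided branch of the reduct enters an inversion of the same subtree as before, and
by the choice of $\tau$ this inversion has the form just considered. For (bot), we
have $o(i,\bot)=\sR$. For (red), we need $s=o(i,A)$. If $s_iA^\bullet$ is supplied
by a lower cut, this holds because the guided branch follows $o$. Otherwise it
belongs to $S_n$, so $A$ is atomic, and $s=o(i,A)$ because $S_\infty$ includes no
clash.

\smallskip
By the two claims, $t_n$ is eventually constant. It is never empty, and its first
element is the origin of a head of $\delta_n$. This contradicts fairness.
\end{proof}

In the tree of Lemma~\ref{lem:fair}, every logical node of the limit is a copy of
a node of $\pi$. To obtain an $\calci$-proof, we must also put a focus on the
limit. A few additional (com) steps make this possible.

\begin{theorem}[Cut-Elimination for $\calci$]\label{thm:cutelim}
Every skeleton proof of $\its(\G)$ has a fair reduction tree whose limit becomes
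an $\calci$-proof of $\G$ when focus inferences are inserted. In particular,
$\cut$ and $\wk$ can be eliminated from every non-wellfounded proof.
\end{theorem}
\begin{proof}
Let $C_0,\dots,C_{M-1}$ be the until-subformulae of $\G$. We refine the strategy
of Lemma~\ref{lem:fair}. Along each branch we keep a counter $z$ modulo $M$ and at
most one \emph{selected} item $\sL_iC\in S$, subject to the invariant that no
$\sL_jC$ with $j\ge i$ has been treated. When the selected item is treated, the
selection is dropped in the first child and passes to $\sL_{i+1}C$ in the second.
If $M>0$, we make two additions.
\begin{enumerate}
\item[(a)] Before each round, if nothing is selected, increase $z$ and consider
the item $\sL_iC_z\in S$ with the largest $i$. Select it if it exists and is
untreated. Then, whether the selection is new or old, treat the selected item if
there is one.
\item[(b)] If $\sL_iC$ is selected and a round is about to treat $\sL_jC$ with
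$j>i$, first treat the selected item repeatedly, until the selection is dropped or
reaches $\sL_jC$.
\end{enumerate}
Treated items remain in $S$, so the invariant holds when a selection is made, and
(b) maintains it. Each round is still finite and removes the copies of its node
$v$. The tree is therefore fair.

Consider an infinite branch. By Theorem~\ref{thm:conv}, there are $C$ and $i_0$
such that it defers $\sL_iC$ for all $i\ge i_0$, and $C$ is among the $C_z$.
Suppose that nothing is selected at the start of infinitely many executions of
(a). Then one of them sets $C_z=C$ at a moment when $\sL_{i_0}C\in S$. The item
$\sL_iC\in S$ with the largest $i$ is untreated, since otherwise it would have
been deferred and $\sL_{i+1}C$ would be in $S$. So it is selected, and the
selection is never dropped again, which is a contradiction. Hence from some point
on the selection is never dropped, and by (a) the selected item is deferred
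infinitely often.

Now start from $\G$, and apply $\un$ if $\G$ is focused. Read each selection as an
inference $\fo$. Read each (com) step as a succinct logical inference, applied to
the entry in focus if the treated item is selected. By induction, the current LNS
contains all untreated items of $S$, and its focus is the selected item. So all
these inferences are applicable, and all leaves are initial. By the previous
paragraph, every infinite branch has a focused suffix with infinitely many
progress steps. The last statement follows from Lemma~\ref{lem:embed}.
\end{proof}

The procedure is effective: inversions can be evaluated on demand, so each finite
part of the output is computed from a finite part of the input.

\section{Correspondence between Non-Wellfounded and Cyclic Proofs}\label{sec:corr}

A cut-free proof cannot always be pruned to a cyclic one. For example, take the
infinite proof of $(p\U q)^{\fo}\vdash p\U q$ that unfolds the two formulae in
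turn, and add the side formula $\X p$ to component $0$ throughout. Then no LNS of
length at least $2$ is saturated, so there is no candidate for a bud. We therefore
permute inferences before pruning.

\subsection{From Non-Wellfounded Proofs to Cyclic Proofs}

Let $\G$ be an LNS of length $\ell$ with $n$ subformulae, and let
$C_0,\dots,C_{M-1}$ be its until-subformulae. Fix an ordering of the possible
entries on both sides of a component, in which longer formulae come first.

\begin{definition}\label{def:nf}
The \emph{normal derivation} $\nf(\G)$ starts from $\G$, applies $\un$ if $\G$ is
focused, and sets a counter $z$ to $0$. Each branch then goes through
\emph{stages} $m=0,1,\dots$, where stage $m$ is as follows.
\begin{enumerate}
\item[(1)] If the current LNS is initial or has no component $m$, the branch ends.
\item[(2)] If $m\ge\ell-1$, the current node is a \emph{checkpoint}. Its
\emph{state} is the pair consisting of its end component and $z$. If it is
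unfocused and $M>0$, increase $z$ modulo $M$, and put $C_z$ in focus if it occurs
in the antecedent of component $m$.
\item[(3)] While component $m$ contains a complex entry, apply the succinct
logical rule to the first one.
\end{enumerate}
\end{definition}

A logical inference adds only shorter formulae to the component of its principal
entry. So no entry is principal twice in a stage, and a stage has at most $2n+1$
logical inferences on each branch. At the start of stage $m$, the components
before $m$ contain no complex formula, and the length is at most $\max(\ell,m+1)$.
Hence a checkpoint of stage $m$ has length $m+1$ and is saturated.

Given a cut-free skeleton proof $\pi$ of $\its(\G)$, we can view $\nf(\G)$ as the
result of permuting $\pi$. If a node of $\nf(\G)$ has a skeleton proof $\delta$
and its principal item is $x$, then its $k$-th premise has the skeleton proof
$\delta[x{:}k]$, by Lemma~\ref{lem:inv}. The next lemma shows that progress
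survives these permutations.

\begin{lemma}\label{lem:nf}
Let $\pi$ be a cut-free skeleton proof of $\its(\G)$. Then $\nf(\G)$ is an
$\calci$-proof with the SRP. On each of its infinite branches, all but finitely
many checkpoints are focused.
\end{lemma}
\begin{proof}
Let $\B$ be a branch of $\nf(\G)$ that does not end in an initial LNS, and let $Z$
be the set of items occurring on $\B$. Atomic entries are never removed, so $Z$
includes no clash. Every complex $x\in Z$ is principal on $\B$, in the stage given
by its position. Let $\tau(x)$ be the \emph{least} alternative that $\B$ takes at
an inference on $x$. (There can be two such inferences, one on a focused and one
on an unfocused entry.) Then $\alt_{\tau(x)}(x)\subseteq Z$.

Follow $\tau$ through $\pi$. By induction and (S1), all contexts on the way are
subsets of $Z$, so $\tau$ is defined at each logical node met and no axiom is
reached. By (S2), there are $C$ and $i_0$ such that $\sL_iC\in Z$ and
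$\tau(\sL_iC)=2$ for all $i\ge i_0$. Thus $\B$ is infinite, and for $i\ge i_0$
\emph{every} inference on $\sL_iC$ along $\B$ defers it. In particular all leaves
of $\nf(\G)$ are initial, and $\B$ has infinitely many checkpoints, which gives
the SRP.

Suppose that infinitely many checkpoints of $\B$ are unfocused. Then one of them,
in a stage $m>i_0$, sets $C_z=C$. Since $\sL_{m-1}C$ was deferred in stage $m-1$,
the formula $C$ occurs in the antecedent of component $m$ and is put in focus. It
is deferred in every stage from then on, so all later checkpoints are focused.
This is a contradiction.

Finally, consider two consecutive focused checkpoints. The rule $\fo$ is not
applied between them, so the path joining them is focused. The entry in focus is
principal in that stage, so the path contains a progress step. Hence $\B$ has a
focused suffix with infinitely many progress steps.
\end{proof}

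\begin{lemma}\label{lem:fold}
Under the same hypothesis, prune each branch of $\nf(\G)$ at the first checkpoint
$b$ whose state occurs at an earlier checkpoint $c(b)$ of that branch. The result
is an $\calcc$-proof of $\G$ of height at most
\[
h(n,\ell):=(2n+2)\bigl(\ell+4^n(n+1)^2\bigr).
\]
\end{lemma}
\begin{proof}
There are at most $4^n(n+1)$ possible end components, and hence at most
$Q:=4^n(n+1)^2$ states. A pruned branch thus completes at most $\ell-1+Q$ stages,
each with at most $2n+2$ inferences. Allowing for the initial $\un$, we obtain the
bound on the height.

Each pair $c(b),b$ satisfies condition (1) of Definition~\ref{def:proofs}, and
condition (3) is vacuous. For condition (2), note that the interior components of
a checkpoint include no clash and take no part in later inferences. So the
continuation of $\nf(\G)$ above a checkpoint depends only on its state, up to
these components and a shift of positions. We can therefore repeat the choices
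that lead from $c(b)$ to $b$ forever. This gives an infinite branch of $\nf(\G)$
on which the states between $c(b)$ and $b$ recur periodically. By
Lemma~\ref{lem:nf}, all these states are focused. As at the end of the proof of
that lemma, the path from $c(b)$ to $b$ is then focused and contains a progress
step.
\end{proof}

Putting the pieces together gives the main theorem.

\begin{theorem}\label{thm:main}
Let $\G$ be an LNS of length $\ell$ with $n$ subformulae and $N$ symbols. Every
non-wellfounded proof and every cyclic proof of $\G$, with arbitrary cuts and
weakenings, can be transformed by cut reductions and rule permutations into
\begin{enumerate}
\item[(1)] an $\calci$-proof of $\G$ with the SRP, and
\item[(2)] an $\calcc$-proof of $\G$ of height at most $h(n,\ell)$, and hence of
size $2^{2^{O(N)}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:embed} gives a skeleton proof of $\its(\G)$. Lemma~\ref{lem:fair}
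and Theorem~\ref{thm:conv} make it cut-free. Now apply Lemmas~\ref{lem:nf}
and~\ref{lem:fold}. The resulting tree has fewer than $2^{h(n,\ell)+1}$ nodes, and
$n,\ell\le N$. Each node has $2^{O(N)}$ symbols.
\end{proof}

\begin{remark}
The output of Theorem~\ref{thm:cutelim} depends on the given proof. By contrast,
$\nf(\G)$ depends only on $\G$ and the fixed orderings, and the given proof serves
to show that it is a proof. One can also keep any finite part of an
$\calci$-proof: apply Theorem~\ref{thm:main} to the subproofs at depth $d$. Thus,
for every $d$, each $\calci$-proof agrees up to depth $d$ with some
$\calcc$-proof.
\end{remark}

\subsection{Transfer to Gentzen Sequents}

We consider the usual Gentzen calculus for $\ltl$ with a single focus, which may
now also be on a formula $\X(A\U B)$ in the antecedent. The calculus has the
one-component versions of the initial sequents, the implication rules, $\fo$,
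$\un$, $\cut$ and $\wk$, together with
\[
\frac{\Gamma,B\vdash\Delta\qquad \Gamma,A,\X(A\U B)^{a}\vdash\Delta}
     {\Gamma,(A\U B)^{a}\vdash\Delta}
\qquad
\frac{\Gamma\vdash A,B,\Delta\qquad \Gamma\vdash B,\X(A\U B),\Delta}
     {\Gamma\vdash A\U B,\Delta}
\]
and the \emph{next rule}, which infers $\Gamma,\X\Sigma\vdash\X\Pi,\Delta$ from
$\Sigma\vdash\Pi$. Here $a$ indicates the presence or absence of the focus, and
$\X\Sigma$ keeps the focus of $\Sigma$. A progress step passes to the second
premise of the first rule with the principal formula in focus. Non-wellfounded
proofs are defined as before. In a cyclic proof, each bud carries the same sequent
as its companion, and the path between them is focused and contains a progress
step. The \emph{time} of a node is the number of next inferences below it.

\begin{lemma}\label{lem:gembed}
If $\Gamma\vdash\Delta$ labels a node of a non-wellfounded or cyclic Gentzen
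proof, then the proof translates into a skeleton proof of
$\its(\Gamma\vdash\Delta)$.
\end{lemma}
\begin{proof}
By the argument on walks in Lemma~\ref{lem:embed}, a cyclic proof unravels from
any node into a non-wellfounded one. So let $\Gamma\vdash\Delta$ be the root of a
non-wellfounded proof, and colour its entries as in that lemma. We maintain that
an entry $D$ on side $s$ at time $t$ is represented in the context by $s_tD$ or,
if $D=\X D'$, by $s_{t+1}D'$. Axioms, cuts, and inferences on $\to$ and $\U$ at
time $t$ become the corresponding nodes at position $t$. A next inference becomes
a sequence of unary logical nodes, one for each entry of $\X\Sigma$ and $\X\Pi$
that is represented in the first way. The other inferences are omitted. This
maintains the representation, and (S1) follows.

On a focused suffix with infinitely many progress steps, the focus alternates
between some $C$ and $\X C$. It changes to $\X C$ exactly at the progress steps
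and back to $C$ exactly at the next inferences. Hence $\sL_tC$ is deferred, in a
fixed colour, for almost all $t$. This gives (S2).
\end{proof}

\begin{theorem}\label{thm:gentzen}
Let $\Gamma\vdash\Delta$ be an unfocused sequent with $N$ symbols. Every
non-wellfounded or cyclic proof of it with cuts, in the Gentzen calculus or in the
LNS calculus, can be transformed into a cyclic Gentzen proof without $\cut$ and
$\wk$ of size $2^{2^{O(N)}}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gembed} or~\ref{lem:embed} and Section~\ref{sec:ce}, there is a
cut-free skeleton proof of $\its(\Gamma\vdash\Delta)$. Take the $\calcc$-proof of
Lemma~\ref{lem:fold}, with $\ell=1$. Consider an LNS in stage $m$ whose components
$m$ and $m+1$ are $\Gamma'\vdash\Delta'$ and $\Sigma\vdash\Pi$, the latter taken
to be empty if it is absent. Translate it to
$\Gamma',\X\Sigma\vdash\X\Pi,\Delta'$. Inferences on $\to$ and $\U$, and the rule
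$\fo$, become their Gentzen counterparts. Inferences on $\X$-formulae leave the
translation unchanged.

At the end of the stage, if component $m$ includes a clash, the translation is
initial. Otherwise apply the next rule to obtain $\Sigma\vdash\Pi$. This is either
initial or the end component of the next checkpoint. A bud and its companion have
the same end component, so they become the same sequent. The focus and the
progress steps between them are preserved.
\end{proof}

\begin{corollary}\label{cor:sound}
Every sequent occurring in a cyclic LNS proof or a cyclic Gentzen proof is valid.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:embed} or~\ref{lem:gembed}, then Theorem~\ref{thm:cutelim} to
the sequent with its focus erased, and finally Theorem~\ref{thm:LZ}.
\end{proof}

\section{Optimality of the Size Bound}\label{sec:lower}

We now show that the doubly exponential bound cannot be improved. The idea is to
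use an invariant that a cut can state in one formula, but that a cut-free proof
can carry forward in time only by recording one of exponentially many cases. Fix
$r\ge1$ and distinct atoms $p_1,q_1,\dots,p_r,q_r$. For $j=0,1,2$ put
\[
I_j:=\bigwedge_{k=1}^r(\X^jp_k\lor\X^jq_k),\qquad T:=I_0\to I_2,
\]
where $\X^j$ stands for $j$ copies of $\X$ and conjunctions are bracketed to the
right. The sequent
\[
\Hs_r\ :=\ p_1,\dots,p_r,\ \X p_1,\dots,\X p_r,\ \F\neg I_0\ \vdash\ \F\neg T
\]
has $O(r)$ symbols.

\begin{proposition}\label{prop:short}
$\Hs_r$ has a cyclic LNS proof with $O(r)$ inferences, one bud, and four cuts, all
on until-free formulae.
\end{proposition}
\begin{proof}
For $j=0,1$, the sequents
\[
\X^jp_1,\dots,\X^jp_r\vdash I_j,\qquad I_0\vdash I_0,\qquad
(I_{j+1}\vdash\ )\sep(\ \vdash I_j)
\]
have finite cut-free proofs with $O(r)$ inferences, also in the presence of side
formulae. Indeed, decompose the conjunction on the left, if any, and then split
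the one on the right. Each of the $r$ resulting goals closes in a bounded number
of steps.

Starting from $\Hs_r$, cut on $I_0$ and on $I_1$. The $\sR$-premises are of the
first kind above. In the remaining premise, apply $\wk$ and $\fo$ to reach
\[
\K\ :=\ I_0,\ I_1,\ (\F\neg I_0)^{\fo}\vdash\F\neg T .
\]
Unfold the formula in focus. The first premise has $I_0$ and $\neg I_0$ on the
left and reduces to $I_0\vdash I_0$. In the second, unfold $\F\neg T$. The first
premise of this inference has $\top$ on the right and closes at once. In the
second, decompose $\neg T$ and then $T$. Apart from another instance of
$I_0\vdash I_0$, this leaves
\[
I_0,I_1,I_2,\top\vdash\bot\ \sep\ (\F\neg I_0)^{\fo}\vdash\F\neg T .
\]
Cut on $I_0$ and on $I_1$ in component $1$. The $\sR$-premises are of the third
kind above. In the remaining premise, delete all entries of component $0$. The
result is saturated and has end component $\K$, so it is a bud with companion
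$\K$.
\end{proof}

The lower bound is an adversary argument, of the kind familiar from tree-like
resolution~\cite{PI00}.

\begin{theorem}\label{thm:lower}
Every cut-free cyclic proof of $\Hs_r$, in the LNS calculus or in the Gentzen
calculus, and with or without weakening, has at least $2^{2^{r-1}-1}$ leaves.
\end{theorem}
\begin{proof}
We treat both calculi together. In an LNS, the \emph{time} of an entry is the
index of its component, and the time of a bud or companion is the index of its end
component. In both calculi a bud has a later time than its companion. For LNSs
this is part of the definition. In a Gentzen proof, a progress step changes the
focus from $C$ to $\X C$, and only a next inference can change it back.

A \emph{valuation} is a set containing exactly one of $p_k,q_k$ for each $k$. The
valuations form $2^{r-1}$ pairs of disjoint sets. Put $V_0:=\{p_1,\dots,p_r\}$ and
$\kappa:=2^{r-1}-1$, and let $(V_j^0,V_j^1)$, for $1\le j\le\kappa$, be the pairs
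that do not contain $V_0$. For each $e\in\{0,1\}^\kappa$ we define a branch $\B_e$
of the given proof, assigning valuations to times along the way.

Time $1$ is assigned $V_0$. An inference on $\X\X p_k\lor\X\X q_k$ on the left at
time $t$ is a \emph{query about time $t+2$}. The $j$-th distinct time queried is
assigned $V_j^{e_j}$ if $j\le\kappa$, and $V_0$ otherwise. At a query, $\B_e$
takes the premise with $\X\X q_k$ on the left if $q_k$ belongs to the valuation of
time $t+2$. Otherwise it takes the premise with $\neg\X\X p_k$ on the right. At an
inference on $T$ on the left, it takes the premise with $I_2$ on the left. At
every other binary inference it takes the second premise.

Let $\mathcal{J}$ consist of $I_2$, its subconjunctions, and its $r$ conjuncts.
Inspection of the rules shows that only the following formulae occur on $\B_e$,
where $a$ ranges over atoms:
\begin{itemize}
\item on the left: $\F\neg I_0$, $\X\F\neg I_0$, $\top$, $T$, the members of
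$\mathcal{J}$, $\X\X a$, $\X a$, and $a$;
\item on the right: $\F\neg T$, $\X\F\neg T$, $\neg T$, $\bot$, $\neg\X\X p_k$,
and $A\to\neg B$ and $\neg B$ for $A,B\in\mathcal{J}$.
\end{itemize}
Moreover, if $\X a$ occurs on the left at time $t$, then time $t+1$ has been
assigned a valuation that contains $a$. No sequent on $\B_e$ is initial, so $\B_e$
ends in a bud. Let $t'$ be its time, let $t<t'$ be the time of its companion, and
let $E$ be their common end component (in the Gentzen case, their common sequent).

\smallskip\noindent
\emph{Claim. For each $k$, the antecedent of $E$ contains $\X p_k$ or $\X q_k$.}
Suppose that this fails for $k$. Let $\sigma_{t+1}$ contain all atoms except $p_k$
and $q_k$, and let every other state contain all atoms. At each time $\ge t$, the
formulae $\X\X a$, the members of $\mathcal{J}$, and $T$ hold. Since $I_0$ fails
at $t+1$, both $\F\neg I_0$ and $\X\F\neg I_0$ hold at $t$. By the list above, all
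of the antecedent and none of the consequent of $E$ holds at $t$. In the LNS case,
the interior components of the companion contain only atoms on the left and $\bot$
on the right, so they are falsified too. Thus the companion is not valid,
contradicting Corollary~\ref{cor:sound}.

\smallskip
By the claim, the distinct times $t+1$ and $t'+1$ are assigned the same valuation.
Time $1$ and the first $\kappa$ queried times have pairwise distinct valuations.
Hence more than $\kappa$ times are queried on $\B_e$.

Now let $e\ne e'$, and let $j$ be the first position at which they differ. The
branches $\B_e$ and $\B_{e'}$ agree up to the first query about the $j$-th queried
time. There they take different premises, because $V_j^0$ and $V_j^1$ are
disjoint. So the $2^\kappa$ branches end in distinct leaves.
\end{proof}

\begin{corollary}
The bounds $2^{2^{O(N)}}$ in Theorems~\ref{thm:main} and~\ref{thm:gentzen} are
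optimal up to the constant in the top exponent. Moreover, eliminating four cuts
from a cyclic LNS proof with $O(r)$ inferences can require $2^{2^{\Omega(r)}}$
inferences.
\end{corollary}
\begin{proof}
The sequent $\Hs_r$ has $O(r)$ symbols. It is provable in both calculi by
Proposition~\ref{prop:short} and Theorem~\ref{thm:gentzen}. Now apply
Theorem~\ref{thm:lower}.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Three questions remain. First, our Gentzen result concerns the calculus with
focus. We have not treated the history annotations of~\cite{BL08,KS16} or the
particular loop conditions of~\cite{Alo20}, for which further translations would
be needed. Second, Theorem~\ref{thm:main} bounds the size of the output, but not
the number of cut reductions needed to expose a given part of the limit. It would
be interesting to bound this number for cyclic input, and to see whether our lower
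bound has an analogue for the systems of~\cite{AK24,AK25}. Third, the convergence
proof uses little more than stable positions and invertible rules. Cumulative
nested calculi such as the classical one in~\cite{Lyo26} are therefore a natural
next test for the method.

\begin{thebibliography}{99}
\small
\bibitem{AK24} B.~Afshari and J.~Kloibhofer. Cut elimination for cyclic proofs: a
case study in temporal logic. arXiv:2405.01935, 2024.
\bibitem{AK25} B.~Afshari and J.~Kloibhofer. Cut elimination for the
alternation-free modal mu-calculus. arXiv:2510.11293, 2025.
\bibitem{ALM} B.~Afshari, G.~E. Leigh and G.~Men\'endez Turata. Demystifying
$\mu$. arXiv:2401.01096, 2024.
\bibitem{Alo20} R.~Alonderis, R.~Pliu\v{s}kevi\v{c}ius,
A.~Pliu\v{s}kevi\v{c}ien\.{e} and H.~Giedra. Loop-type sequent calculi for
temporal logic. \emph{Journal of Automated Reasoning} 64, 2020.
\bibitem{BDS16} D.~Baelde, A.~Doumane and A.~Saurin. Infinitary proof theory: the
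multiplicative additive case. In \emph{CSL 2016}, LIPIcs 62.
\bibitem{BM04} S.~Baratella and A.~Masini. An approach to infinitary temporal
proof theory. \emph{Archive for Mathematical Logic} 43, 2004.
\bibitem{BS25} E.~Bauer and A.~Saurin. On the cut-elimination of the modal
$\mu$-calculus: linear logic to the rescue. arXiv:2506.09791, 2025.
\bibitem{BL08} K.~Br\"unnler and M.~Lange. Cut-free sequent systems for temporal
logic. \emph{Journal of Logic and Algebraic Programming} 76, 2008.
\bibitem{CL26} G.~Curzi and G.~E. Leigh. Making progress: reducibility candidates
and cut elimination in the non-wellfounded realm. arXiv:2602.01299, 2026.
\bibitem{FS13} J.~Fortier and L.~Santocanale. Cuts for circular proofs: semantics
and cut-elimination. In \emph{CSL 2013}, LIPIcs 23.
\bibitem{KS16} I.~Kokkinis and T.~Studer. Cyclic proofs for linear temporal logic.
In \emph{Concepts of Proof in Mathematics, Philosophy, and Computer Science}, De
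Gruyter, 2016.
\bibitem{LS01} M.~Lange and C.~Stirling. Focus games for satisfiability and
completeness of temporal logic. In \emph{LICS 2001}.
\bibitem{Lel15} B.~Lellmann. Linear nested sequents, 2-sequents and hypersequents.
In \emph{TABLEAUX 2015}.
\bibitem{Lyo26} T.~S. Lyon. Unraveling loops, recognizing cycles: cyclic nested
sequents for (intuitionistic) Grzegorczyk logic. arXiv:2612.11111, 2026.
\bibitem{LZ26} T.~S. Lyon and L.~Zenger. Non-wellfounded and cyclic proofs for
LTL: a syntactic correspondence with linear nested sequents (full version).
arXiv:2606.03413, 2026. Conference version in \emph{GandALF 2026},
arXiv:2610.18798.
\bibitem{Min78} G.~Mints. Finite investigations of transfinite derivations.
\emph{Journal of Soviet Mathematics} 10, 1978.
\bibitem{PI00} P.~Pudl\'ak and R.~Impagliazzo. A lower bound for DLL algorithms
for $k$-SAT. In \emph{SODA 2000}.
\bibitem{SS21} Y.~Savateev and D.~Shamkanov. Non-well-founded proofs for the
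Grzegorczyk modal logic. \emph{Review of Symbolic Logic} 14, 2021.
\end{thebibliography}

\end{document}
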